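\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Uone}{\mathrm{U}(1)}
\newcommand{\Otwo}{\mathrm{O}(2)}
\newcommand{\ep}{\varepsilon}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\qedm}{~\rule{1.5mm}{3mm}\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}}

\begin{document}

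\noindent
{\Large\bf Complete Classification of One-Dimensional Interacting Topological Insulators with $\Uone\rtimes\Z_2$ Symmetry}

\begin{quotation}
\small\noindent
We prove that Tasaki's $\Z_2$ index is a complete invariant for interacting, possibly disordered, spinless fermions on the infinite chain with $\Uone\rtimes\Z_2$ symmetry.
Consider two models of Su-Schrieffer-Heeger (SSH) type, built from hopping terms and density interactions, with symmetric locally-unique gapped fixed-charge ground states.
If their indices agree, they are joined by a path of SSH-type models with bounded range, bounded strength, and a uniform gap.
If general symmetric finite-range terms are allowed on the way, the path can be made Lipschitz continuous uniformly over the chain.
No auxiliary degrees of freedom are added, and a gap is assumed only for excitations that conserve the particle number.
\end{quotation}

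\tableofcontents
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
An index for gapped ground states shows that models with different values are separated by a phase transition.
A classification also needs the converse, namely, that models with the same value can be deformed into each other without closing the gap.
In one dimension such results are available for non-interacting fermions \cite{CS} and for matrix product states \cite{CGW,SPC}.

In the present paper we prove the converse for the index of Tasaki \cite{T}.
His theory concerns interacting and disordered versions of the SSH model \cite{SSH},
\begin{equation}\label{SSH}
H^{\rm SSH}_s=\sum_j\bigl\{(1-s)\,c^\dagger_{2j}c_{2j+1}+s\,c^\dagger_{2j-1}c_{2j}+\text{h.c.}\bigr\}.
\end{equation}
His main theorem assigns a sign to each symmetric locally-unique gapped fixed-charge ground state.
The sign is constant along gapped paths and distinguishes $s=0$ from $s=1$.
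That there are no further phases in this class is stated in \cite{T} as an expectation.
We prove it in Theorem~\ref{t:main}, for the class of Hamiltonians and the notion of path used there.
In Theorem~\ref{t:uniform} we treat all symmetric finite-range Hamiltonians and obtain paths that are continuous uniformly in space.

The closest earlier results concern quantum spin chains.
Ogata \cite{O} classified pure split states with a finite on-site symmetry.
Kapustin, Sopenko, and Yang \cite{KSY} showed that the cohomology index is complete for short-range entangled states, and Carvalho, De Roeck, and Jappens \cite{CDJ} extended this to compact groups.
De Roeck, Fraas, and Carvalho \cite{DFC} proved that gapped ground states are short-range entangled.
Recently Tasaki \cite{T2} identified the twist index with the cohomology index for integer-spin chains.
Together, these works classify ground states with a gap for all excitations, up to adding auxiliary spins and applying automorphisms whose generators have infinite range.

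Our theorems go further in four respects.
They give paths of Hamiltonians with strictly bounded range.
They add no degrees of freedom.
They need a gap only at fixed particle number, a case that the area law of \cite{Ha} does not cover.
Finally, the path in Theorem~\ref{t:main} uses only one-particle hopping and density interactions.

The proof of Theorem~\ref{t:main} sweeps an interface through the chain.
The relevant states of the right half-chain are stored in a bounded number of sites, and the remaining sites are put into dimers.
These dimers then serve as mediators that produce the interface Hamiltonian from SSH-type terms.
For Theorem~\ref{t:uniform} we disentangle the ground state by a rapidly convergent symmetric iteration, and then truncate the resulting parent Hamiltonian.

\medskip
Section~\ref{s:models} contains the definitions, and section~\ref{s:results} the theorems.
All proofs are in section~\ref{s:proofs}.

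\section{The models and their ground states}\label{s:models}
\subsection{Symmetric and SSH-type Hamiltonians}
Let $c_j$, $j\in\Z$, be fermion annihilation operators, and put $n_j=c_j^\dagger c_j$ and $z_j=n_j-\frac12$.
A local operator is {\em neutral}\/ if it conserves the particle number.
It is {\em symmetric}\/ if it is neutral and fixed by the linear $*$-automorphism $\Gamma(c_j)=(-1)^jc_j^\dagger$.
By a Hamiltonian we mean a formal sum
\begin{equation}
H=\sum_{j\in\Z}h_j,\qquad \operatorname{supp}h_j\subset[j,j+r],\qquad\|h_j\|\le J,
\end{equation}
of symmetric Hermitian operators.
Translation invariance is not assumed.

An operator is of {\em SSH type}\/ if it is the sum of a real even polynomial in the $z_j$ and hopping terms $t\,c_j^\dagger c_k+\text{h.c.}$, where $t$ is real for odd $j-k$ and imaginary for even $j-k$.
Every symmetric Hermitian function of the $n_j$ is of SSH type.
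A Hamiltonian is of SSH type if all $h_j$ are.
This is the class of \cite[section 2.4]{T}.

A {\em cell}\/ is a pair $\{y,y+1\}$ with $y$ even.
We write
\begin{equation}
D_y=c_y^\dagger c_{y+1}+c_{y+1}^\dagger c_y+1,\qquad D=\sum_{y\text{ even}}D_y.
\end{equation}
The operator $D_y$ equals $0$ on the bonding state, which we call the {\em singlet}, $2$ on the antibonding state, which we call the {\em triplet}, and $1$ on the empty and full states.
The product of singlets is denoted by $\omega_D$.
Up to a constant, $D$ is $H_0^{\rm SSH}$.

\subsection{Ground states, paths, and the index}
\begin{definition}
A gapped model is a pair $(H,\omega)$ of a Hamiltonian and a $\Gamma$-invariant state such that, for some $\Delta>0$,
\begin{equation}\label{gap}
\omega(V^\dagger[H,V])\ge\Delta\bigl\{\omega(V^\dagger V)-|\omega(V)|^2\bigr\}\quad\text{for all neutral local $V$.}
\end{equation}
\end{definition}
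Condition \eqref{gap} says that $\omega$ is a locally-unique gapped fixed-charge ground state \cite[Definition 2.4]{T}.
It is the weakest of the gap conditions in \cite{T}.

\begin{definition}
A gapped path is a family $(H_s,\omega_s)$, $s\in[0,1]$, of gapped models with common constants $r,J,\Delta$, such that each term $h_j(s)$ and each local expectation value $\omega_s(A)$ is continuous in $s$.
The path is uniform if $\sup_j\|h_j(s)-h_j(s')\|\le{\rm const}\,|s-s'|$.
\end{definition}

Let $\theta$ increase linearly from $0$ to $2\pi$ on an interval of length $\ell$, and be constant on either side.
The index of \cite{T} is
\begin{equation}
\Ind_\omega=\operatorname{sgn}\omega(U_\theta),\qquad U_\theta=\exp\Bigl[i\sum_{y\text{ even}}\theta(y)(z_y+z_{y+1})\Bigr],
\end{equation}
for large $\ell$.
For SSH-type models it is well defined and constant along gapped paths by \cite[Theorem 3.1, Corollary 3.3]{T}.
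We recover these facts for all gapped models in section~\ref{s:half}.

\section{Classification theory}\label{s:results}
\subsection{Main theorems}
\begin{theorem}\label{t:main}
Two SSH-type gapped models are connected by a gapped path of SSH-type models if and only if they have the same index.
\end{theorem}

The SSH-type models thus form exactly two phases, represented by \eqref{SSH} with $s=0$ and $s=1$.
Any quantity that is constant along their gapped paths is a function of $\Ind_\omega$.

The second theorem concerns the larger class of all symmetric Hamiltonians and the stronger notion of continuity.

\begin{theorem}\label{t:uniform}
Two gapped models are connected by a uniform gapped path if and only if they have the same index.
\end{theorem}

Neither theorem assumes that the gap at the endpoints is stable under perturbations.
An endpoint may, for example, lie at a first-order transition.

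\subsection{A simple example}
The range along the path may exceed that of the endpoints, and this has to be allowed.
The ground states of $D$ and $-D$ have one particle in each cell, so both have index $1$.
Suppose they were joined by a gapped SSH-type path with nearest-neighbor hopping only.
The real amplitude on the bond $\{0,1\}$ would vanish at some point.
There the index would be $-1$, by the duality and decoupling theorems \cite[Theorems 3.4, 3.7]{T}, which is impossible.

\section{Proofs}\label{s:proofs}
We fix a gapped model $(H,\omega)$ and assume $\Delta\le1$ without loss of generality.
The letters $C,\xi,\kappa$ denote positive constants that do not depend on positions in the chain.
The value of $C$ may change from line to line.
For standard facts on infinite-volume dynamics see \cite{BR}.

\subsection{Consequences of the fixed-charge gap}
Replacing $V$ by $V+c$ in \eqref{gap} shows that $\omega([H,V])=0$ for neutral $V$.
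Let $f$ be a real sequence that is constant near each of $\pm\infty$, and put $Q(f)=\sum_jf_jz_j$.
When $h_j$ is conjugated by $e^{iQ(f)}$, we may replace $Q(f)$ by $\sum_{k=j}^{j+r}(f_k-f_j)z_k$.
The first-order term is odd under $\Gamma$, so we get the Lieb-Schultz-Mattis estimate \cite{LSM,T}
\begin{equation}\label{twist}
\omega\bigl(e^{-iQ(f)}He^{iQ(f)}-H\bigr)\le C\sum_j(f_{j+1}-f_j)^2 .
\end{equation}
Let $f^{(n)}$ equal $\vartheta$ on $[-n,n]$ and fall linearly to zero over $n$ further sites on each side.
By \eqref{gap} and \eqref{twist},
\begin{equation}\label{plateau}
|\omega(e^{iQ(f^{(n)})})|\to1\qquad(n\to\infty).
\end{equation}
Conjugation by these unitaries therefore changes $\omega$ by $o(1)$ in norm, and hence $\omega$ is $\Uone$-invariant.

The Jordan-Wigner transformation identifies the neutral operators on any interval with those of a chain of qubits, and turns $\Gamma$ into the flip of all qubits.
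It identifies the $\Uone$-invariant states of the two chains.
We work with the qubit chain from now on, except in section~\ref{s:gadget}.
We write $\cF_X$ for the Hilbert space of a finite set $X$, and $\Otwo$ for the symmetry group.

Let $(\cH,\Omega)$ be the GNS representation of $\omega$.
It carries a Hamiltonian $\bH$ implementing the dynamics $\tau_t$, a charge $N$, and a flip $F$, with $\bH\Omega=N\Omega=0$ and $F\Omega=\Omega$.
The vectors $A\Omega$ with local $A$ form a core for $\bH$.
Thus \eqref{gap} means that $\bH\ge\Delta(1-\kb\Omega\Omega)$ on the neutral subspace $\ker N$.

\begin{lemma}\label{l:basic}
(a) The representation is irreducible.
(b) $\bH\ge-\kappa|N|$.
(c) Let $A$ be neutral and supported in an interval or half-line $X$, and let $B$ be neutral and supported at distance at least $d\ge1$ from $X$.
Then
\begin{equation}\label{cluster}
|\omega(AB)-\omega(A)\omega(B)|\le Ce^{-d/\xi}\|A\|\|B\|.
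\end{equation}
This also holds for neutral operators in the weak closures of the two algebras.
\end{lemma}

\pf
(a) By \eqref{plateau}, the unitaries $e^{iQ(f^{(n)})}$, multiplied by suitable phases, converge strongly to $e^{i\vartheta N}$.
An operator $Y$ in the commutant therefore commutes with $N$.
For neutral local $A$ with $\omega(A)=0$ we have
$\langle Y^\dagger\Omega,e^{it\bH}A\Omega\rangle=\langle A^\dagger\Omega,e^{-it\bH}Y\Omega\rangle$.
The two sides are Fourier transforms of measures on $[\Delta,\infty)$ and $(-\infty,-\Delta]$, so both vanish.
Hence $Y^\dagger\Omega$ is proportional to $\Omega$, and $Y$ is a scalar.

(b) Let $\psi=A\Omega$, with local $A$, be a unit vector of charge $q>0$.
By (a), $n_j\to\frac12$ weakly as $j\to\infty$.
The vector $\sigma_j^-\psi$ has charge $q-1$, its squared norm tends to $\frac12$, and
\[
\langle\sigma_j^-\psi,\bH\sigma_j^-\psi\rangle\le\operatorname{Re}\langle\psi,n_j\bH\psi\rangle+\|[H,\sigma_j^-]\|.
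\]
So the lowest energies $e_q$ of the sectors satisfy $e_{q-1}\le e_q+\kappa$ with $\kappa=4J(r+1)$.
Now use $e_0=0$ and $e_{-q}=e_q$.

(c) We use the argument of \cite{HK,NS}.
Take local $A,B$ with zero mean and norm at most one.
Then $g(t)=\omega([A,\tau_t(B)])=\int e^{itE}d\mu(E)$, where $\mu$ is supported in $|E|\ge\Delta$, has total variation at most $2$, and satisfies $\int\operatorname{sgn}E\,d\mu=2\omega(AB)$.
Moreover
\[
\int\operatorname{erf}(E\sqrt d/2)\,d\mu(E)=\frac1{i\pi}\int g(t)\,e^{-t^2/d}\,\frac{dt}t .
\]
The left side differs from $2\omega(AB)$ by at most $2e^{-\Delta^2d/4}$.
The Lieb-Robinson bound gives $|g(t)|\le Ce^{-d}(e^{v|t|}-1)$, with constants independent of $X$ because only its boundary enters \cite{NSY}.
Using this for $|t|\le d/2v$, and $|g|\le2$ elsewhere, shows that the right side is exponentially small.
The last assertion follows from Kaplansky's density theorem and averaging over $\Uone$.\qedm

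\subsection{The area law}
Let $\rho_X$ be the reduced density matrix of $\omega$ on $X$, and let $S$ be the von Neumann entropy.
That exponential clustering implies an area law is due to Brand\~ao and Horodecki \cite{BH}; see also Cho \cite{Cho}.
We give a proof in the same spirit that needs clustering only for neutral operators.

\begin{lemma}\label{l:area}
$S(\rho_I)\le C$ for all finite intervals $I$.
\end{lemma}

\pf
Let $s(n)$ be the supremum of $S(\rho_I)$ over intervals with $|I|\le n$.
It is nondecreasing and subadditive.
Let $X$ be an interval, $Y$ the union of the $d$ sites on each side of it, $I=X\cup Y$, and $Z=\Z\setminus I$.
By irreducibility, $\cH=\cF_X\otimes\cF_Y\otimes\cH_Z$, where the algebra of $Z$ acts irreducibly on $\cH_Z$.

Write $\rho_X=\sum_ap_aP_a$ with $p_a>0$ and neutral orthogonal rank-one projections $P_a$.
Let $\sigma^a$ be the state of $P_a\Omega/\sqrt{p_a}$.
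It is $\Uone$-invariant, so \eqref{cluster} gives $\|\sigma^a_Z-\rho_Z\|_1\le Ce^{-d/\xi}/p_a$.
The matrices $\sigma_Z^a$ and $\sigma_Y^a$ have the same nonzero eigenvalues, and so do $\rho_Z$ and $\rho_I$.
Denoting decreasing eigenvalue sequences by $\lambda(\cdot)$, we obtain
\begin{equation}\label{cond}
\|\lambda(\sigma_Y^a)-\lambda(\rho_I)\|_1\le\frac{Ce^{-d/\xi}}{p_a},\qquad
\sum_ap_aS(\sigma_Y^a)\le S(\rho_Y)\le2s(d).
\end{equation}
We use \eqref{cond} three times.

\step{Step 1: $s(n)=o(n)$.}
Take $|X|\le n$ and $d=kn$, with a fixed integer $k>\xi$.
Fannes' inequality bounds $|S(\sigma_Y^a)-S(\rho_I)|$ by $|I|\,\|\lambda(\sigma_Y^a)-\lambda(\rho_I)\|_1+\log2$.
There are at most $2^n$ values of $a$, so averaging gives $S(\rho_I)\le2s(kn)+C$.
Intervals of length at most $2kn$ obey the same bound by subadditivity.
Thus $s((2k+1)n)\le2s(kn)+C$, which forces $\lim s(n)/n=0$.

\step{Step 2: if $p$ is the largest eigenvalue of $\rho_X$, then $S(\rho_X)\le C(1+\log\frac1p)$.}
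Use \eqref{cond} with $p_a=p$.
Up to weight $Ce^{-d/\xi}/p$, the matrix $\rho_I$ is supported in a subspace of dimension $4^d$.
That subspace lies in the tensor product of $\cF_Y$ with a subspace of $\cF_X$ of dimension at most $16^d$.
Hence $\sum_{i>16^d}\lambda_i(\rho_X)\le Ce^{-d/\xi}/p$ for every $d$, and so $\sum_i\lambda_i\log i\le C(1+\log\frac1p)$.
Gibbs' inequality with the distribution $6/(\pi i)^2$ gives $S(\rho_X)\le\log(\pi^2/6)+2\sum_i\lambda_i\log i$.

\step{Step 3.}
Put $u=s(n)+1$ and $d=\lceil k'u\rceil$, and let $2d<|I|\le n$.
The average over $a$ of $u^{-1}\log(1/p_a)+S(\sigma^a_Y)/(2s(d)+1)$ is at most $2$.
So some $a$ has $p_a\ge e^{-2u}$ and $S(\sigma^a_Y)\le4s(d)+2$.
The largest eigenvalue of this $\sigma_Y^a$ is at least $e^{-4s(d)-2}\ge e^{-4u}$.
Choose the constant $k'$ so that $Ce^{2u-d/\xi}\le\frac12e^{-4u}$ for all $u\ge1$.
By \eqref{cond}, $\rho_I$ has an eigenvalue of at least $\frac12e^{-4s(d)-2}$, and Step 2 gives $S(\rho_I)\le C(1+s(d))$.
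This bound is trivial for $|I|\le2d$.
Thus $u\le C(1+s(\lceil k'u\rceil))$, and Step 1 shows that $u$ is bounded.\qedm

\subsection{Half-infinite chains and the index}\label{s:half}
By a theorem of Matsui \cite[Theorem 1.5]{M}, a pure state of a spin chain with bounded interval entropies has the split property.
That is, $\cH=\cL_x\otimes\cR_x$, where the algebras of $(-\infty,x)$ and $[x,\infty)$ act irreducibly on the two factors.
Let $\rho_x^{\rm L},\rho_x^{\rm R}$ be the reduced density matrices of $\Omega$.
The relative entropy of $\kb\Omega\Omega$ with respect to $\rho_x^{\rm L}\otimes\rho_x^{\rm R}$ is $2S(\rho_x^{\rm R})$.
By martingale convergence \cite{OP}, it is the limit of the mutual informations of $[x-n,x)$ and $[x,x+n)$.
Hence
\begin{equation}\label{halfS}
S(\rho_x^{\rm R})\le C.
\end{equation}

Let $B_x=\sum_{j<x\le j+r}h_j$.
The groups generated by $\bH-B_x$ and $N$ act separately on the two half-chains, and so does $F$.
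Therefore
\[
\bH=L_x+R_x+B_x,\qquad N=N_x^{\rm L}+N_x^{\rm R},\qquad F=F_x^{\rm L}\otimes F_x^{\rm R},
\]
with self-adjoint operators on the respective factors and $(F_x^{\rm R})^2=1$.
Conjugation by $e^{i\vartheta N_x^{\rm R}}$ or $F_x^{\rm R}$ can only add a constant to $R_x$.
The constant vanishes because $e^{2\pi iN_x^{\rm R}}$ and $(F_x^{\rm R})^2$ are scalars.
The same holds on the left.

\begin{lemma}\label{l:half}
The additive constants can be fixed by $\langle\Omega,R_x\Omega\rangle=\langle\Omega,N_x^{\rm R}\Omega\rangle=0$.
Then $\|L_x\Omega\|$, $\|R_x\Omega\|$, and $\|N_x^{\rm R}\Omega\|$ are at most $C$, and
\begin{gather}
L_x\ge-\kappa|N_x^{\rm L}|-C,\qquad R_x\ge-\kappa|N_x^{\rm R}|-C,\label{lower}\\
e^{2\pi iN_x^{\rm R}}=(-1)^x\,\Ind_\omega.\label{ind}
\end{gather}
\end{lemma}
The counterpart of \eqref{ind} for integer-spin chains was proved in \cite{T2}.

\medskip\pf
Let $Y$ be $R_x$ or $N_x^{\rm R}$.
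The neutral vector $e^{itY}\Omega$ has energy $g(t)=\omega(e^{-itY}B_xe^{itY}-B_x)$.
Since $g\ge0$, $g(0)=0$, and $|g''|\le C$, we have $g(t)\le Ct^2$.
The gap gives $1-|\langle\Omega,e^{itY}\Omega\rangle|^2\le Ct^2$.
By Fatou's lemma, $Y$ has variance at most $C$ in $\Omega$.
With $L_x\Omega=-(R_x+B_x)\Omega$, this proves the norm bounds.

Choose Schmidt vectors $u_i\in\cL_x$, $v_i\in\cR_x$ of definite charge, with weights $\lambda_i>0$.
The norm bounds imply
\begin{equation}\label{schmidt}
\|L_xu_i\|^2+\|R_xv_i\|^2+\|N_x^{\rm R}v_i\|^2\le C/\lambda_i.
\end{equation}
The largest weight $\lambda_1$ is bounded below by \eqref{halfS}.
Testing Lemma~\ref{l:basic}(b) on vectors $u\otimes v_1$ and $u_1\otimes v$ gives \eqref{lower}.

The normalization implies $F_x^{\rm R}N_x^{\rm R}F_x^{\rm R}=-N_x^{\rm R}$ and $N_x^{\rm R}=z_x+N_{x+1}^{\rm R}$.
So it suffices to prove \eqref{ind} for an even $x$ to the right of the region where $\theta$ varies.
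For $a\in[0,1]$ put
\[
T_a=\exp\Bigl[ia\Bigl(\sum_{y<x,\ y\text{ even}}\theta(y)(z_y+z_{y+1})+2\pi N_x^{\rm R}\Bigr)\Bigr].
\]
The number $\langle\Omega,T_a\Omega\rangle$ is real because $FT_aF=T_a^\dagger$.
By \eqref{twist}, $T_a\Omega$ has energy at most $C/\ell$.
If $C/\ell<\Delta$, the number cannot vanish, and so it is positive for all $a$.
Since $T_1=U_\theta\,e^{2\pi iN_x^{\rm R}}$, the index is well defined and \eqref{ind} holds.\qedm

The required length $\ell$ depends only on $r,J,\Delta$.
Along a gapped path, $\omega_s(U_\theta)$ is therefore real, continuous, and nonzero for a fixed $\theta$.
This proves the ``only if'' parts of both theorems, as in \cite{T}.
Translation by one site preserves both classes of models and reverses the index by \eqref{ind}.
{\em It remains to connect $(H,\omega)$ to $(D,\omega_D)$ when $\Ind_\omega=1$, which we assume from now on.}

All cuts $x$ below are even.
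The half-chain charges are then integers, so $\cL_x$ and $\cR_x$ carry ordinary representations of $\Otwo$.
We let the flip act on a cell as $-\sigma^{\rm x}\otimes\sigma^{\rm x}$, which makes the singlet invariant.
We choose the signs of $F_x^{\rm L},F_x^{\rm R}$ so that the identities $\cL_{x+2}=\cL_x\otimes\cF_{[x,x+2)}$ and $\cR_x=\cF_{[x,x+2)}\otimes\cR_{x+2}$ respect the representations.

For small $\eta>0$, let $\cS_x\subset\cR_x$ and $\cS'_x\subset\cL_x$ be spanned by the Schmidt vectors with $\lambda_i\ge\eta$.
They are $\Otwo$-invariant.
By \eqref{schmidt}, their dimensions and charges are bounded in terms of $\eta$, and they lie in the domains of $R_x$ and $L_x$.
Let $\Pi$ project onto $\cS_x$, and put $\Omega_x=\Pi\Omega/\|\Pi\Omega\|$.
This is an invariant vector, and
\begin{equation}\label{trunc}
\|\Omega_x-\Omega\|+\langle\Omega_x,\bH\Omega_x\rangle\to0\quad\text{as $\eta\to0$, uniformly in $x$.}
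\end{equation}
Indeed, $\Omega'=(1-\Pi)\Omega$ satisfies $\|\Omega'\|^2\le C/\log(1/\eta)$ by \eqref{halfS}.
It is orthogonal to both $\cL_x\otimes\cS_x$ and $\cS_x'\otimes\cR_x$, so
$\langle\Pi\Omega,\bH\Pi\Omega\rangle=-\langle\Omega',\bH\Pi\Omega\rangle=-\langle\Omega',B_x\Pi\Omega\rangle$.

We also use two facts about representations.
First, the multiplicity of each irreducible representation of $\Otwo$ in the space of $m$ cells tends to infinity with $m$.
To see this, replace singlets by one or two triplets, or by $q$ full cells.
So a representation with bounded dimension and charges embeds equivariantly into a bounded number of cells.
Second, by complete reducibility, two such isometric embeddings into the same cells differ by a symmetric unitary.
Such a unitary equals $e^{ia}$ with $a$ symmetric and Hermitian, and $\|a\|\le\pi$.

\subsection{Simulation by SSH-type operators}\label{s:gadget}
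The next lemma is a perturbative gadget in the sense of \cite{KKR,OT}, adapted to SSH-type terms.
Here supports refer to the fermion operators.

\begin{lemma}\label{l:gadget}
Let $W$ be a finite set of sites.
Let $\cC$ be a finite set of cells disjoint from $W$, whose number is sufficiently large depending only on $|W|$, and let $P$ project onto the singlets on $\cC$.
For every symmetric Hermitian $b$ on $W$ and every $\delta>0$, there are an SSH-type operator $G$ and a neutral unitary $T$ on $W\cup\cC$ with
\begin{equation}\label{gadget}
G-b\ge-\delta,\qquad\|T-1\|\le\delta,\qquad PT^\dagger(G-b)TP\le\delta P.
\end{equation}
\end{lemma}

\pf
Suppose $(G,T)$ and $(G',T')$ solve the problem for $b$ and $b'$ on disjoint sets of cells, with accuracies $\delta$ and $\delta'\le\delta/(1+\|G-b\|)$.
Since $T$ commutes with the singlet projection of the second set, $(G+G',T'T)$ solves it for $b+b'$ with accuracy $4\delta$.
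Diagonal $b$ are already of SSH type.
So it suffices to treat
\[
b=X+\Gamma(X),\qquad X=w\kb\sigma\tau+\text{h.c.},
\]
where $w\in\mathbb C$ and $\sigma\ne\tau$ are occupation configurations of $W$ with equal particle number.

\step{A chain of intermediate states.}
Let $i_1,\dots,i_p$ be the sites occupied only in $\tau$, and $j_1,\dots,j_p$ those occupied only in $\sigma$.
We use $2p$ cells $a_k,a_k'$, and order $3p$ links as follows:
\[
i_1\to a_1,\ \dots,\ i_p\to a_p,\qquad a_1\to a_1',\ \dots,\ a_p\to a_p',\qquad a_1'\to j_1,\ \dots,\ a_p'\to j_p.
\]
The {\em label}\/ of a state consists of the occupations in $W$ and the cell charges $\nu_y=z_y+z_{y+1}$.
In the absence of triplets, a label determines a state up to a phase.
Let $\phi_0$ be $\tau$ with singlets in all cells.
Let $\phi_l$ be the triplet-free state obtained from $\phi_{l-1}$ by moving one particle along the $l$th link.
Then $\phi_{3p}$ is $\sigma$ with singlets in all cells.

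Let $Q_+$ project onto the span of $\phi_1,\dots,\phi_{3p-1}$, and put $Q=Q_++\Gamma(Q_+)$.
Let $Z$ be the indicator function of the labels of these states and their $\Gamma$-images.
Let $Z_0$ be the indicator that all $\nu_y$ vanish.
The operator
\[
K=1-Z_0-Z+\sum_y(D_y-\nu_y^2)
\]
is of SSH type.
Since $D_y-\nu_y^2$ is twice the triplet projection, $K(P+Q)=0$ and $K\ge1-P-Q$.

For $l\ge2$, let $Y_l$ be an SSH-type hopping term with $|t|=1$ between a site at each end of the $l$th link.
Then $0<|\langle\phi_l,Y_l\phi_{l-1}\rangle|\le1$.
For $Y_1$ take a real combination of the hopping terms between $i_1$ and the two sites of $a_1$.
One of these has real and the other imaginary $t$, so $\langle\phi_1,Y_1\phi_0\rangle$ can be any complex number.

We claim that the only matrix elements of $Y_l$ within the range of $P+Q$ are those between $\phi_{l-1}$ and $\phi_l$, and their $\Gamma$-images.
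The links form disjoint paths, so two of the $\phi_l$ differ by one move only if they are consecutive.
A move from the range of $P$ charges one cell, or two cells with opposite signs.
The only intermediate $\phi_l$ of this kind are $\phi_1$ and $\phi_{3p-1}$, and they are reached in this way only from $\phi_0$ and $\phi_{3p}$.
Finally, $\sum_y\nu_y$ is positive on $Q_+$ and negative on $\Gamma(Q_+)$, while a move changes it by at most one.
This proves the claim.

\step{The effective operator.}
Put $Y=3Z+\sum_{l=2}^{3p-1}Y_l$, $M=QYQ$, and $V=Q(Y_1+Y_{3p})P$.
On the range of $Q_+$, the matrix $M$ is tridiagonal with nonzero off-diagonal entries, and $M\ge1$.
The corner entry of its inverse is therefore nonzero.
We can thus choose $Y_1$ so that
\[
V^\dagger M^{-1}V=(v-b)P,
\]
with $v$ a symmetric diagonal operator on $W$.
Define
\[
G=\mu K+\lambda^2Y+\lambda(Y_1+Y_{3p})+v+\|v-b\|Z,\qquad
T=\exp\bigl[\lambda^{-1}(V^\dagger M^{-1}-M^{-1}V)\bigr].
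\]
With $A=\lambda M^{1/2}+M^{-1/2}V$, the compression of $G-b$ to the range of $P+Q$ is
\[
A^\dagger A+Q\bigl(\|v-b\|+v-b\bigr)Q\ge0.
\]
The unitary $T$ preserves this range, and $TP=P-\lambda^{-1}M^{-1}V+O(\lambda^{-2})$.
Hence $ATP$ and $QTP$ are $O(\lambda^{-1})$.
This gives the last two inequalities in \eqref{gadget} for large $\lambda$, independently of $\mu$.
The first then holds for $\mu\ge g+g^2/\delta$, where $g=\|G-b-\mu K\|$ does not depend on $\mu$.\qedm

\subsection{The classification of SSH-type models}
We now prove Theorem~\ref{t:main}.
Let $H$ be of SSH type.

Let $\cK$ be the tensor product of $\cL_x$ with the GNS space of $\omega_D$ on $[x,\infty)$.
Moving cells between the factors identifies these spaces, with their $\Otwo$ actions, for all even $x$.
For symmetric Hermitian local $b$, consider the Hamiltonian
\begin{equation}\label{interface}
H(x,b)=\sum_{j+r<x}h_j+b+(\kappa+1)\sum_{y\ge x}D_y.
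\end{equation}
It is implemented on $\cK$ by the self-adjoint operator in which $L_x$ replaces the first sum.
Any two such operators differ by a bounded operator.

Let $A$ be such an operator, and $\psi$ a neutral unit vector in its domain.
We call $(A,\psi)$ {\em $\ep$-good}\/ if
\begin{equation}\label{good}
A\ge\Delta(1-\kb\psi\psi)-\ep\ \text{ on the neutral subspace},\qquad\langle\psi,A\psi\rangle\le\ep.
\end{equation}
For fixed $\psi$ this condition is convex in $A$.
If $2\ep<\Delta$, the min-max principle shows that $A$ has a unique neutral ground vector $\phi$, with gap at least $\Delta-2\ep$ in the neutral subspace, and that $1-|\langle\phi,\psi\rangle|^2\le2\ep/\Delta$.
The state of $\phi$ is then $\Otwo$-invariant and satisfies \eqref{gap} with this gap.
We fix $\ep=\Delta/100$.

\step{Step 1: a gapped interface.}
Fix $\eta$ so that the quantity in \eqref{trunc} is at most $\ep$.
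Put
\[
\cE_x=\cS_x+\bigl(\cF_{[x,x+2)}\otimes\cS_{x+2}\bigr)\subset\cR_x,
\]
and let $e$ project onto $\cE_x$.
This space lies in the domain of $R_x$, and both $\Omega_x$ and $\Omega_{x+2}$ belong to $\cL_x\otimes\cE_x$.
Choose equivariant isometries $\iota_x:\cE_x\to\cF_{[x,x+2m)}$ with $m$ independent of $x$.
Let $\hat\iota_x:\cL_x\otimes\cE_x\to\cK$ apply $\iota_x$ and fill the remaining cells with singlets.
Define
\begin{equation}
A_x=L_x+\iota_x\bigl(eB_xe+\min\{eR_xe,E_*\}\bigr)\iota_x^\dagger+E_*(1-\iota_x\iota_x^\dagger)+(\kappa+1)D_>,
\end{equation}
where $D_>=\sum_{y\ge x+2m}D_y$ and $E_*$ is a large constant.
(The compression is that of the density matrix renormalization group \cite{Wh}, and the energy cutoff is modeled on \cite{AKLV}.)
By \eqref{lower}, $A_x$ has the form \eqref{interface} with $\|b\|$ bounded uniformly in $x$.

Put $\psi^0=\hat\iota_xe\Omega$ and $A'=A_x-\Delta(1-\kb{\psi^0}{\psi^0})$.
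We show that $A'\ge-\ep$ on the neutral subspace.
Let $P$ project onto the image under $\iota_x$ of the spectral subspace $\{eR_xe<E_*\}$ of $\cE_x$.
The operator $A'$ commutes with $D_>$ and with the charge $q$ of the cells $y\ge x+2m$.

Where $D_>=0$, the block $PA'P$ is a compression of $\bH-\Delta(1-\kb\Omega\Omega)$ to neutral vectors, so it is nonnegative.
Elsewhere $D_>\ge\max\{1,|q|\}$, and Lemma~\ref{l:basic}(b) bounds the block below by $-\kappa|q|+(\kappa+1)\max\{1,|q|\}-\Delta\ge0$.
On the range of $1-P$ we have $|N_x^{\rm L}|\le m+|q|$, so \eqref{lower} bounds that block below by $E_*-\kappa m-C$.
The off-diagonal block has norm at most $g=rJ+1$, so it contributes at least $-\ep P-g^2\ep^{-1}(1-P)$.
This proves $A'\ge-\ep$ for a large $E_*$ independent of $x$.

Both $\hat\iota_x\Omega_x$ and $\hat\iota_x\Omega_{x+2}$ are within $\ep$ of $\psi^0$.
Their energies are at most $\ep$, since the cutoff only lowers the energy.
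So $A_x$ forms a $3\ep$-good pair with each of them.

\step{Step 2: moving the interface.}
The maps $1\otimes\iota_{x+2}$ and $\iota_x\otimes(\text{singlet})$ both embed $\cF_{[x,x+2)}\otimes\cS_{x+2}$ into $\cF_{[x,x+2m+2)}$.
They differ by a symmetric unitary $e^{ia}$, so
$\hat\iota_{x+2}\Omega_{x+2}=e^{ia}\,\hat\iota_x\Omega_{x+2}$.
Put $u_k=e^{i(1-k/M)a}$, and consider the sequence
\[
A_{x+2},\quad u_0A_xu_0^\dagger,\quad u_1A_xu_1^\dagger,\quad\dots,\quad u_MA_xu_M^\dagger=A_x.
\]
Its first two members form $3\ep$-good pairs with the same vector $u_0\hat\iota_x\Omega_{x+2}$.
For a large $M$ independent of $x$, later neighbors differ by at most $\ep$ in norm.
They therefore form $4\ep$-good pairs with a common vector $u_k\hat\iota_x\Omega_{x+2}$.

Concatenate these sequences over all even $x$.
We get operators $A^{(n)}$, $n\in\Z$, implementing $H(x_n,b_n)$, where $x_n-x_{n+1}\in\{0,2\}$ and $x_n\to\mp\infty$ as $n\to\pm\infty$.
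The $b_n$ are uniformly bounded and supported in $W_n=[x_n-r,x_n+2m+2)$.
Both $(A^{(n)},\psi_n)$ and $(A^{(n+1)},\psi_n)$ are $4\ep$-good for a vector $\psi_n$.
This vector consists of singlets to the right of $W_n$, and its state on $(-\infty,x_{n+1})$ is within $2\ep$ of $\omega$.

\step{Step 3: returning to SSH type.}
Apply Lemma~\ref{l:gadget} to each $b_n$, with cells $\cC_n$ to the right of $W_{n-1}$.
We take $\cC_n-x_n$ to depend only on the parity of $n$, in such a way that consecutive $\cC_n$ are disjoint.
The $b_n$, translated to the origin, lie in a compact set, and \eqref{gadget} for $b$ implies \eqref{gadget} for $b'$ with accuracy $\delta+\|b-b'\|$.
So for a given accuracy the $G_n$ can be chosen uniformly bounded.
Use accuracy $\delta\le\ep$ for even $n$.
For odd $n$ use accuracy $\delta/(1+\sup_{n\text{ even}}\|G_n-b_n\|)$.

Of the two unitaries $T_n,T_{n+1}$, let $T$ have even and $T'$ odd subscript, and put $\psi_n'=T'T\psi_n$.
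As at the start of the proof of Lemma~\ref{l:gadget}, both $G_n-b_n$ and $G_{n+1}-b_{n+1}$ have expectation at most $3\delta$ in $\psi_n'$.
Moreover $\|\psi'_n-\psi_n\|\le2\delta$.
Conjugation by $T'T$ changes $A^{(n)}$ and $A^{(n+1)}$ by at most $C\delta$ in norm, with $C$ independent of $n$ and $\delta$.
Hence, for small $\delta$, the two operators $A^{(k)}+G_k-b_k$ with $k=n,n+1$ form $5\ep$-good pairs with $\psi_n'$.
They implement the SSH-type Hamiltonians $H(x_k,G_k)$.

Interpolate linearly between these Hamiltonians.
By convexity we obtain SSH-type gapped models $(H^t,\omega^t)$, $t\in\mathbb R$, with bounded range and strength and gap at least $\Delta/2$.
The state $\omega^t$ is continuous in $t$, because it belongs to a simple isolated eigenvalue under a norm-continuous perturbation.

\step{Step 4: the endpoints.}
As $t\to+\infty$, the model eventually coincides with $((\kappa+1)D,\omega_D)$ on every finite interval.
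As $t\to-\infty$, each term of $H^t$ eventually coincides with that of $H$.
Let $\omega'$ be a weak-$*$ limit point of $\omega^t$ in the latter limit.
It is $\Otwo$-invariant and satisfies \eqref{gap} for $H$ with gap $\Delta/2$.
The overlap bound after \eqref{good} gives
\[
\|\omega'-\omega\|\le2\sqrt{1/10}+4\delta+2\ep<1.
\]
Let $O$ be neutral, Hermitian, and local.
By the gap, the variance of $\frac1u\int_0^u\tau_t(O)\,dt$ tends to zero as $u\to\infty$ in both states.
If $\omega'(O)\ne\omega(O)$, Chebyshev's inequality would give $\|\omega'-\omega\|=2$.
Thus $\omega'=\omega$, and $\omega^t\to\omega$.

We reparametrize $[-\infty,\infty]$ as a finite interval and finally rescale $(\kappa+1)D$ to $D$.
This proves Theorem~\ref{t:main}.\qedm

\subsection{Symmetric disentangling}
We return to a general gapped model with $\Ind_\omega=1$.
Let $\mathbb E_{y,d}$ be the normalized partial trace over all cells more than $d$ cells away from the cell $y$.
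It preserves symmetric operators.
Let $\fB$ be the space of formal sums $\Phi=\sum_y\Phi_y$ of symmetric Hermitian quasi-local operators for which all the norms
\[
\|\Phi\|_p=\sup_y\Bigl\{\|\Phi_y\|+\sup_{d\ge1}d^p\|\Phi_y-\mathbb E_{y,d}\Phi_y\|\Bigr\}
\]
are finite.
Boundedness and convergence in $\fB$ refer to all these norms.

We use the following known consequences of Lieb-Robinson bounds \cite{MKN,KS}.
A bounded continuous family $\Phi(t)$ in $\fB$ generates automorphisms $\alpha_t$.
For each $p$ there are $p'$ and $C_p$, depending only on the bounds for $\Phi$, such that
\begin{equation}\label{calc}
\|i[\Phi,\Psi]\|_p\le C_p\|\Psi\|_{p'},\qquad\|\alpha_t^{\pm1}(\Psi)\|_p\le C_p(1+|t|)^{p'}\|\Psi\|_{p'}.
\end{equation}
Both maps act on $\Psi$ term by term.
We need $|t|>1$ only for constant $\Phi$.

\begin{lemma}\label{l:dis}
There is a continuous family $\Phi:[0,1]\to\fB$ whose evolution $\beta_t$ satisfies $\omega=\omega_D\circ\beta_1$.
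\end{lemma}
Without symmetry, and with a gap in all sectors, this is the theorem of \cite{DFC}, which even gives exponential tails.
The idea of cutting the chain by comparing purifications comes from \cite{KSY,DFC}.
We need only approximate cuts, and remove the error by iteration.

\medskip\pf
{\em Step 1: one cut.}
Let $\ep>0$, let $\ell$ be even and sufficiently large, and put $x'=x+2\ell$.
We construct, for every even $x$, a symmetric unitary $g_x$ on $[x,x')$ and invariant unit vectors $\chi_x^{\rm L}\in\cL_{x+\ell}$, $\chi_x^{\rm R}\in\cR_{x+\ell}$ with
\begin{equation}\label{cut}
\|g_x\Omega-\chi_x^{\rm L}\otimes\chi_x^{\rm R}\|\le\ep.
\end{equation}
Obtain $\chi_x^{\rm L}$ from $\Omega_x$ by embedding $\cS_x$ equivariantly into $\cF_{[x,x+\ell)}$.
Obtain $\chi_x^{\rm R}$ from $\Omega_{x'}$ by embedding $\cS'_{x'}$ into $\cF_{[x+\ell,x')}$.
For small $\eta$, the reduced density matrix of $\chi=\chi_x^{\rm L}\otimes\chi_x^{\rm R}$ on $\cL_x\otimes\cR_{x'}$ is close in trace norm to $\rho_x^{\rm L}\otimes\rho_{x'}^{\rm R}$.

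We check that the same is true of the reduced density matrix of $\Omega$.
Up to an error that vanishes with $\eta$, we may compress to $\cS_x'\otimes\cS_{x'}$.
It then suffices to show, for fixed $\eta$, that $\omega(ab)-\omega(a)\omega(b)\to0$ uniformly as $\ell\to\infty$, where $a$ and $b$ are matrix units of the two Schmidt bases.
If both are neutral, use \eqref{cluster}.
If the total charge is nonzero, both terms vanish.
Otherwise $b$ has charge $q\ne0$ and $\omega(b)=0$.
Let $f$ go linearly from $0$ to $\pi/q$ on $[x,x')$.
The unitary $\exp[i\sum_{x\le j<x'}f_jz_j+i\pi N_{x'}^{\rm R}/q]$ anticommutes with $ab$.
By \eqref{twist} and the gap, it fixes $\Omega$ up to a phase and an error $C/\sqrt\ell$.
Hence $|\omega(ab)|\le C/\sqrt\ell$.

Let $Y$ be the partial trace of $\kb\Omega\chi$ over $\cL_x\otimes\cR_{x'}$.
By Uhlmann's theorem \cite{U}, $\|Y\|_1$ is the fidelity of the two reduced density matrices, and is thus as close to $1$ as we wish.
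Both vectors are invariant, so $Y$ is symmetric.
Its polar decomposition gives a symmetric unitary $g_x$ with $\langle\chi,g_x\Omega\rangle=\|Y\|_1$.
This proves \eqref{cut}.

\step{Step 2: an approximate disentangler.}
Apply all $g_x$ with $x\in2\ell\Z$.
The resulting state on $I=[x+\ell,x+3\ell)$ is that of $g_xg_{x+2\ell}\Omega$.
By \eqref{cut}, each of the commuting projections onto $\chi_x^{\rm L}$ and $\chi_{x+2\ell}^{\rm R}$ moves this vector by at most $\ep$.
So it is within $2\ep$ of a vector $\chi_x^{\rm L}\otimes\chi_I\otimes\chi_{x+2\ell}^{\rm R}$ with $\chi_I$ invariant.
A symmetric unitary on $I$ maps $\chi_I/\|\chi_I\|$ to the product of singlets.
After this second layer, each $I$ consists of singlets with probability at least $1-4\ep^2$.

\step{Step 3: squaring the error.}
Partition the chain into blocks of cells.
Let $1-q_b$ be the projection onto the singlets in block $b$.
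Let $\nu$ be a pure $\Otwo$-invariant state with the following properties, for a small $\delta$.
\begin{itemize}
\item[(i)] $\nu(q_b)\le\delta$ for all $b$.
\item[(ii)] $|\nu(AB)-\nu(A)\nu(B)|\le\delta^2\|A\|\|B\|$ for neutral $A$ on an interval of blocks and neutral $B$ separated from it by at least one block.
\end{itemize}
We construct a four-layer symmetric circuit after which (i) holds with $C_0\delta^2$, where $C_0$ is an absolute constant.

Let $\Xi$ be the GNS vector of $\nu$, and put $A_b=(1-q_{b-1})q_b$.
The density matrix of the blocks $b-2,\dots,b+1$ has a simple largest eigenvalue, which is at least $1-4\delta$.
Its eigenprojection $\Pi_b$ is symmetric.
By the Schmidt decomposition, $\Pi_b\Xi=\Pi_b'\Xi$ for a neutral projection $\Pi_b'$ in the weak closure of the algebra outside these four blocks.
The symmetric operator $a_b=A_b\Pi_b$ satisfies
\[
\|a_b\|^2\le2\delta,\qquad
\|a_b^\dagger\Xi\|=\|a_b^\dagger A_b\Xi\|\le\sqrt2\,\delta,\qquad
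\|(A_b-a_b)\Xi\|^2=\nu\bigl(A_b(1-\Pi_b')\bigr)\le5\delta^2,
\]
where the last bound uses (ii).

Apply the gates $\exp(a_b^\dagger-a_b)$ in four layers, according to $b$ modulo $4$.
The new expectation of $q_c$ is $\|q_cU\Xi\|^2$, where $U$ is the ordered product of the gates with $|b-c|\le12$.
Expanding $U$ gives
\[
q_cU\Xi=q_c\Bigl(1-\sum_{|b-c|\le12}A_b\Bigr)\Xi+O(\delta).
\]
The operator on the right is a bounded function of the commuting projections $q_{c-13},\dots,q_{c+12}$.
It vanishes unless $q_b=q_{b'}=1$ for two of them with $|b-b'|\ge2$.
Indeed, in the remaining cases either $q_c=0$ or exactly one $A_b$ equals $1$.
For such a pair, $\nu(q_bq_{b'})\le2\delta^2$ by (ii).
Hence $\|q_cU\Xi\|^2\le C_0\delta^2$.

\step{Step 4: iteration.}
At stage $k\ge1$ we use blocks of length $\ell_k=2\ell\cdot100^k$, each the union of $100$ earlier blocks, and put $\delta_{k+1}=\delta_k^{3/2}$.
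Fix a small $\delta_1$ with $100\,C_0\delta_1^{1/2}\le1$, and then $\ep$ with $400\ep^2\le\delta_1$.
The circuit applied before stage $k$ spreads supports by at most $\ell_k/5$.
So (ii) follows from \eqref{cluster} if $Ce^{-\ell_k/2\xi}\le\delta_k^2$, which holds for all $k$ when $\ell$ is large.
By induction, (i) holds with $\delta_k$ at every stage, and the states converge to $\omega_D$.

The gates of stage $k$ have range $4\ell_k$ and generators of norm $O(\sqrt{\delta_k})$.
Run the $n$th layer during a time interval of length $2^{-n}$, with a smooth switching function.
Since $\delta_k$ decays faster than any exponential in $k$, the generator is continuous in $\fB$ and tends to zero at the final time.
The reversed evolution is the required $\beta_t$.\qedm

\subsection{Uniform paths}
We finally prove Theorem~\ref{t:uniform}.
With $\beta_t$ from Lemma~\ref{l:dis}, define
\[
K_t=\sum_y\mathbb E_{y,d}\bigl(\beta_t^{-1}(D_y)\bigr),\qquad\Psi_t=\beta_t(K_t)-D.
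\]
The $K_t$ are symmetric finite-range Hamiltonians whose terms are uniformly Lipschitz in $t$, and $K_0=D$.
By \eqref{calc}, $\Psi_t\to0$ in $\fB$ as $d\to\infty$, uniformly in $t$.
Our path $H_s$ has two segments,
\begin{equation}
(1-\lambda)H+\lambda K_1\quad(\lambda:0\to1),\qquad\text{followed by}\qquad K_t\quad(t:1\to0).
\end{equation}
Set $t=1$ on the first segment and $\lambda=1$ on the second.
Then
\[
\beta_t(H_s)=\Phi_\lambda+\lambda\Psi_t,\qquad\Phi_\lambda=(1-\lambda)\beta_1(H)+\lambda D.
\]
We show that a single large $d$ works for the whole path, including $\lambda\to0$.
The method is the stability argument of \cite{BrH,DS}.
It applies here because the error $\lambda\Psi_t$ and the stabilizing term $\lambda D$ carry the same factor.

Let $\Lambda$ be a finite interval of cells, and $\zeta$ the product of singlets on it.
For $\Phi\in\fB$, define $\Phi^\Lambda$ by taking the partial expectation of every term in the singlets outside $\Lambda$.
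For $y\notin\Lambda$, subtract $\omega_D(\Phi_y)$ and assign the remainder to the nearest end of $\Lambda$.
This map is continuous on $\fB$, uniformly in $\Lambda$.

Inequality \eqref{gap} extends by approximation to neutral operators with rapidly decaying tails.
So it holds for the pair $(\beta_1(H),\omega_D)$.
Applied to operators in $\Lambda$, it shows that $\zeta$ is the neutral ground vector of $\beta_1(H)^\Lambda$, with gap at least $\Delta$.
Thus $\Phi_\lambda^\Lambda\zeta=E\zeta$ for some $E$, and on the neutral subspace
\begin{equation}\label{coercive}
\Phi_\lambda^\Lambda-E\ge\tfrac14\lambda D^\Lambda+\tfrac34\Delta(1-\kb\zeta\zeta).
\end{equation}

\begin{lemma}\label{l:rel}
If $W\in\fB$ is supported in $\Lambda$ and $W\zeta=E'\zeta$, then $W-E'\ge-C\|W\|_5\,D^\Lambda$.
\end{lemma}

\pf
Telescoping with the $\mathbb E_{y,n}$ gives $W=\sum_XW_X$, where the $X$ are intervals of cells and $\sum_{X\ni y}|X|^2\|W_X\|\le C\|W\|_5$ for every $y$.
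Write
\[
W_X\zeta=E_X\zeta+\sum_{Y\subset X}\phi_{X,Y}\otimes\zeta_{\Lambda\setminus Y},
\]
where $Y$ is the smallest interval containing all non-singlet cells of the component.
Components with different $Y$ are orthogonal, so $\sum_X\phi_{X,Y}=0$ for each $Y$.
Hence $W-E'=\sum_XW_X'$, with
\[
W_X'=W_X-E_X-\sum_{Y\subset X}\bigl(\kb{\phi_{X,Y}}{\zeta_Y}+\text{h.c.}\bigr).
\]
This Hermitian operator annihilates $\zeta_X$ and has norm at most $C|X|^2\|W_X\|$.
So $W_X'\ge-\|W_X'\|\sum_{y\in X}D_y$, and we sum over $X$.\qedm

We recall quasi-adiabatic continuation \cite{HW,BMNS}.
There is a real function $w$, depending only on $\Delta$ and decaying faster than any power, with the following property.
Let $M(u)$ be a $C^1$ family of Hermitian matrices with a simple lowest eigenvalue and gap at least $\Delta/2$.
Then the ground state is transported by the solution of
\begin{equation}\label{qa}
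U'(u)=iA(u)U(u),\qquad U(0)=1,\qquad A(u)=\int w(v)\,e^{ivM(u)}M'(u)e^{-ivM(u)}dv.
\end{equation}
We use this on the neutral subspace, for $M(u)=\Phi_\lambda^\Lambda+u\lambda\Psi_t^\Lambda$.
Suppose the gap is at least $\Delta/2$ on $[0,u_0]$, where $u_0\le1$.
Then $\zeta$ is an eigenvector of
\[
W=U(u_0)^\dagger M(u_0)U(u_0)-M(0)=\int_0^{u_0}U^\dagger\bigl(M'+i[M,A]\bigr)U\,du.
\]
By \eqref{calc}, $\|W\|_5\le C\lambda\|\Psi_t\|_p$ for some $p$, with $C$ independent of $\Lambda,\lambda,t,u_0$ and $d$.
Fix $d$ so large that Lemma~\ref{l:rel} gives $W-E'\ge-\frac14\lambda D^\Lambda$.
Then \eqref{coercive} shows that the gap at $u_0$ is at least $3\Delta/4$.
By continuity of eigenvalues, the gap stays above $\Delta/2$ up to $u=1$.

Let $\nu_s^\Lambda$ be the neutral ground state of $\beta_t(H_s)^\Lambda$.
It is unique and hence $\Otwo$-invariant.
On each segment, the $s$-derivative of $\beta_t(H_s)$ is bounded in $\fB$.
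So \eqref{qa}, now with parameter $s$, and \eqref{calc} show that $\nu_s^\Lambda(O)$ is Lipschitz in $s$ for each local $O$, uniformly in $\Lambda$.
By the Arzel\`a-Ascoli theorem and a diagonal argument, these states converge along a sequence $\Lambda\uparrow\Z$ to a continuous family $\nu_s$.

Commutators with local operators converge in norm in this limit.
So $\nu_s$ satisfies \eqref{gap} for $\beta_t(H_s)$ with gap $\Delta/2$.
At both ends of the path $\lambda\Psi_t=0$, and thus $\nu_s=\omega_D$ there.
Consequently $(H_s,\nu_s\circ\beta_t)$ is a uniform gapped path from $(H,\omega)$ to $(D,\omega_D)$.
This proves Theorem~\ref{t:uniform}.\qedm

\section{Discussion}
We have shown that the sign of one local expectation value determines the phase of a gapped fermion chain with $\Uone\rtimes\Z_2$ symmetry.
The index enters the construction only through \eqref{ind}.
It tells us at which bonds the half-chain charge is an integer, and hence where the Schmidt vectors can be stored in whole cells.

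We have not shown that a path can be both uniform and of SSH type.
The path of Theorem~\ref{t:main} is continuous term by term, but it is not uniform at its endpoints, where the interface goes to infinity.
The path of Theorem~\ref{t:uniform} uses general symmetric terms.
The difficulty in combining them is that a locally-unique ground state may coexist with other phases.
A uniform path must then keep it from becoming metastable from the very start, and we do not know whether SSH-type perturbations can always do so.

Our paths need not preserve translation invariance when the endpoints have it.
The inversion-symmetric classes of \cite[section 5.2]{T}, where further invariants are expected, are also outside the scope of the present results.

\begin{thebibliography}{99}\small
\bibitem{T} H. Tasaki, {\em Rigorous index theory for one-dimensional interacting topological insulators}, J. Math. Phys. {\bf 64}, 041903 (2023); arXiv:2111.07335.
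\bibitem{CS} J.-H. Chung and J. Shapiro, {\em Topological classification of insulators: I. Non-interacting spectrally-gapped one-dimensional systems}, arXiv:2306.00268.
\bibitem{CGW} X. Chen, Z.-C. Gu, and X.-G. Wen, {\em Complete classification of one-dimensional gapped quantum phases in interacting spin systems}, Phys. Rev. B {\bf 84}, 235128 (2011).
\bibitem{SPC} N. Schuch, D. P\'erez-Garc\'ia, and I. Cirac, {\em Classifying quantum phases using matrix product states and projected entangled pair states}, Phys. Rev. B {\bf 84}, 165139 (2011).
\bibitem{SSH} W.P. Su, J.R. Schrieffer, and A.J. Heeger, {\em Solitons in polyacetylene}, Phys. Rev. Lett. {\bf 42}, 1698 (1979).
\bibitem{O} Y. Ogata, {\em A classification of pure states on quantum spin chains satisfying the split property with on-site finite group symmetries}, arXiv:1908.08621.
\bibitem{KSY} A. Kapustin, N. Sopenko, and B. Yang, {\em A classification of invertible phases of bosonic quantum lattice systems in one dimension}, J. Math. Phys. {\bf 62}, 081901 (2021).
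\bibitem{CDJ} B. de O. Carvalho, W. De Roeck, and T. Jappens, {\em Classification of symmetry protected states of quantum spin chains for continuous symmetry groups}, arXiv:2409.01112.
\bibitem{DFC} W. De Roeck, M. Fraas, and B. de O. Carvalho, {\em Pure gapped ground states of spin chains are short-range entangled}, arXiv:2511.14699.
\bibitem{T2} H. Tasaki, {\em The equivalence of topological indices for $\Uone\rtimes\Z_2$-symmetric quantum spin chains}, arXiv:2609.34119.
\bibitem{Ha} M.B. Hastings, {\em An area law for one-dimensional quantum systems}, J. Stat. Mech. P08024 (2007).
\bibitem{BR} O. Bratteli and D.W. Robinson, {\em Operator Algebras and Quantum Statistical Mechanics 1, 2} (Springer, 1987, 1997).
\bibitem{LSM} E. Lieb, T. Schultz, and D. Mattis, {\em Two soluble models of an antiferromagnetic chain}, Ann. Phys. {\bf 16}, 407 (1961).
\bibitem{HK} M.B. Hastings and T. Koma, {\em Spectral gap and exponential decay of correlations}, Commun. Math. Phys. {\bf 265}, 781 (2006).
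\bibitem{NS} B. Nachtergaele and R. Sims, {\em Lieb-Robinson bounds and the exponential clustering theorem}, Commun. Math. Phys. {\bf 265}, 119 (2006).
\bibitem{NSY} B. Nachtergaele, R. Sims, and A. Young, {\em Quasi-locality bounds for quantum lattice systems I}, J. Math. Phys. {\bf 60}, 061101 (2019).
\bibitem{BH} F.G.S.L. Brand\~ao and M. Horodecki, {\em Exponential decay of correlations implies area law}, Commun. Math. Phys. {\bf 333}, 761 (2015).
\bibitem{Cho} J. Cho, {\em Realistic area-law bound on entanglement from exponentially decaying correlations}, Phys. Rev. X {\bf 8}, 031009 (2018).
\bibitem{M} T. Matsui, {\em Boundedness of entanglement entropy and split property of quantum spin chains}, Rev. Math. Phys. {\bf 25}, 1350017 (2013); arXiv:1109.5778.
\bibitem{OP} M. Ohya and D. Petz, {\em Quantum Entropy and Its Use} (Springer, 1993), chapter 5.
\bibitem{KKR} J. Kempe, A. Kitaev, and O. Regev, {\em The complexity of the local Hamiltonian problem}, SIAM J. Comput. {\bf 35}, 1070 (2006).
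\bibitem{OT} R. Oliveira and B.M. Terhal, {\em The complexity of quantum spin systems on a two-dimensional square lattice}, Quantum Inf. Comput. {\bf 8}, 900 (2008).
\bibitem{Wh} S.R. White, {\em Density matrix formulation for quantum renormalization groups}, Phys. Rev. Lett. {\bf 69}, 2863 (1992).
\bibitem{AKLV} I. Arad, A. Kitaev, Z. Landau, and U. Vazirani, {\em An area law and sub-exponential algorithm for 1D systems}, arXiv:1301.1162.
\bibitem{MKN} T. Matsuta, T. Koma, and S. Nakamura, {\em Improving the Lieb-Robinson bound for long-range interactions}, Ann. Henri Poincar\'e {\bf 18}, 519 (2017).
\bibitem{KS} A. Kapustin and N. Sopenko, {\em Local Noether theorem for quantum lattice systems and topological invariants of gapped states}, J. Math. Phys. {\bf 63}, 091903 (2022).
\bibitem{U} A. Uhlmann, {\em The ``transition probability'' in the state space of a $*$-algebra}, Rep. Math. Phys. {\bf 9}, 273 (1976).
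\bibitem{BrH} S. Bravyi and M.B. Hastings, {\em A short proof of stability of topological order under local perturbations}, Commun. Math. Phys. {\bf 307}, 609 (2011).
\bibitem{DS} W. De Roeck and M. Salmhofer, {\em Persistence of exponential decay and spectral gaps for interacting fermions}, Commun. Math. Phys. {\bf 365}, 773 (2019).
\bibitem{HW} M.B. Hastings and X.-G. Wen, {\em Quasiadiabatic continuation of quantum states}, Phys. Rev. B {\bf 72}, 045141 (2005).
\bibitem{BMNS} S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, {\em Automorphic equivalence within gapped phases of quantum lattice systems}, Commun. Math. Phys. {\bf 309}, 835 (2012).
\end{thebibliography}
\end{document}
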